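\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\NRP}{\mathbf{NRP}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\NB}{\mathrm{Nil}_d\text{-}\mathrm{Bohr}_0}

\begin{document}
\title[Regional proximality and products with gaps]
{Regional proximality of higher order and products with gaps in semigroups}
\author{Claude}
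\date{Autonomous unpublished manuscript}

\begin{abstract}
We define a regionally proximal relation of order $d$ for actions of an arbitrary
semigroup, and prove that it is an equivalence relation whenever the action is
minimal. For commutative semigroups it agrees with the usual relation.
We also prove that, for a related pair $(x,y)$, the times at which $x$ visits a
neighborhood of $y$ meet every thick set in an $\SG_d$-set.
This answers three questions of Blahodatna, Detmold, Glasscock and Le.

With a suitable notion of products with gaps, we obtain in every semigroup that
$\NB$-sets are $\SG_d^*$-sets and that $\SG_d^*$-sets are strongly piecewise
$\NB$-sets. For the integers these two inclusions are due to Cao--Zhao and to
Host--Kra respectively.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a discrete semigroup, and an \emph{$S$-system} is a compact
Hausdorff space $X$ on which $S$ acts by continuous maps. The maps need not be
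injective or surjective, and $S$ need not be commutative, cancellative, countable
or amenable.

\medskip

Host, Kra and Maass \cite{HKM} used the regionally proximal relation of order $d$,
written $\RP^{[d]}$, to find the nilsystems among the factors of a minimal distal
$\Z$-system. Shao and Ye \cite{SY} proved that $\RP^{[d]}$ is an equivalence
relation for all minimal actions of abelian groups. Glasner, Gutman and Ye
\cite{GGY} defined a relation $\NRP^{[d]}$ which has this property for all groups.

The relation has a combinatorial counterpart. An $\SG_d$-set of integers contains
all sums of terms of some sequence in which successive indices differ by at most
$d$. Extending work of Bergelson, Furstenberg and Weiss \cite{BFW}, Host and Kra
\cite{HK11} proved that a set which meets every $\SG_d$-set is strongly piecewise
$\NB$. They asked whether every $\NB$-set meets every $\SG_d$-set. Konieczny
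\cite{Kon} proved this with gaps $4d$, and Cao and Zhao \cite{CZ} recently proved
it with gaps $d$. Huang, Shao and Ye \cite{HSY} showed that, in a minimal
$\Z$-system, $(x,y)\in\RP^{[d]}$ exactly when the visit times of $x$ to each
neighborhood of $y$ form an $\SG_d$-set.

\medskip

Blahodatna, Detmold, Glasscock and Le \cite{BDGL1,BDGL2} have developed the case
$d=1$ of this theory for commutative semigroups. They ask the following about
higher orders.
\begin{enumerate}
\item[(Q1)] \cite[Question 7.1]{BDGL1} Is $\RP^{[d]}$ an equivalence relation for
minimal actions of commutative semigroups?
\item[(Q2)] \cite[Question 7.2]{BDGL1} Is there a version of the relation of
\cite{GGY} which is an equivalence relation for minimal actions of all semigroups?
\item[(Q3)] \cite[Question 6.1]{BDGL2} Let $S$ be commutative, $X$ minimal,
$(x,y)\in\RP^{[d]}$ and $V$ a neighborhood of $y$. Is $\{s\in H:sx\in V\}$ an
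$\SG_d$-set for every thick $H\subset S$?
\end{enumerate}
They single out (Q3) as the step needed for their method to reach the theorem of
Host and Kra.

\medskip

We answer the three questions affirmatively. We define $\NRP^{[d]}$ for every
semigroup and prove that it is an equivalence relation on every minimal system
(Theorem \ref{criterion}). On the quotient, $S$ acts by homeomorphisms which
generate a $d$-step nilpotent group (Theorem \ref{factor}). For commutative $S$,
the relation equals both the forward and the backward version of $\RP^{[d]}$
(Theorem \ref{commutative}).

We prove (Q3) without assuming commutativity (Theorem \ref{thick}). For this, the
factors of a product with gaps must be allowed to interleave, which changes nothing
when $S$ is commutative. The result follows from an exact description of the
minimal ultrafilters all of whose members are $\SG_d$-sets (Theorem \ref{ultra}).
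We then show that in every semigroup
\[
\NB\ \subset\ \SG_d^*\ \subset\ \text{strongly piecewise }\NB
\]
(Theorems \ref{converse} and \ref{HK}). Here $\NB$-sets are defined through
systems with trivial $\NRP^{[d]}$. For finitely generated $S$ they come from
nilmanifolds (Remark \ref{nil}). We make no such claim for other semigroups.

\medskip

The method comes from Qiu's work on independence \cite{Qiu}. There a pair in
$\RP^{[d]}$ is used as a switch, which changes a cube on one face of codimension
$d+1$. Several switches are placed on faces of a large cube and multiplied, the
faces being chosen so that each vertex of interest feels at most one of them. This
is done in the enveloping semigroup in \cite[Theorem 3.2]{Qiu}, and in the
Host--Kra group of a nilmanifold in \cite[Theorem 4.5]{Qiu}.

We show that the same switches exist in the Ellis group of any semigroup, and that
they generate its group of cubes (Theorem \ref{faces}). The group case relies on
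the fact that every cube transformation is a diagonal one times one which fixes the
origin. This fails in a semigroup. We recover it in the Ellis group by viewing a
$k$-dimensional cube inside a $2k$-dimensional one. Products with gaps are then
obtained by multiplying infinitely many switches.

Several other ingredients are borrowed. The factorization along upper faces is the
standard one for Host--Kra groups \cite[Chapter 12]{HK18}. For group actions, cubes
and $\RP^{[d]}$ have been described through the universal minimal system by
\'Alvarez and Donoso \cite{AD} and by \'Alvarez \cite{Al}. A block construction of
$\SG_d$-sets in $\Z$ appears in \cite{HSY}. The proof of Cao and Zhao \cite{CZ},
like ours in Section 6, uses ultrafilters and the Ellis group.

\medskip

Section 2 contains the definitions. Section 3 describes the cubes of the Ellis
group. Questions (Q1) and (Q2) are answered in Section 4, and (Q3) in Section 5,
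where we also extend the theorem of Host and Kra. Section 6 proves the other
inclusion. The facts about ultrafilters that we use are listed in the appendix.

\section{Preliminaries}

This section fixes the notation. We write $\N=\{1,2,\ldots\}$, and $d,k$ always
denote elements of $\N$.

\subsection{Semigroup actions}
An $S$-system $X$ is \emph{minimal} if $Sx$ is dense for every $x\in X$. A
\emph{factor map} is a continuous equivariant surjection. For $x\in X$ and
$V\subset X$ put $R(x,V)=\{s\in S:sx\in V\}$. A set $H\subset S$ is \emph{thick}
if for every finite $D\subset S$ there is $t\in S$ with $Dt\subset H$.

Let $S^1$ be $S$ with a new identity $1$ adjoined, acting trivially on every
system. Then $\beta S^1=\beta S\cup\{1\}$ acts on every $S$-system; see Appendix
\ref{app}.

\subsection{Discrete cubes and faces}
We identify a vertex $\epsilon\in\{0,1\}^k$ with the set $\{i:\epsilon(i)=1\}$,
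whose size is $|\epsilon|$. For a set $Z$, let $Z^{[k]}$ be the set of maps
$\{0,1\}^k\to Z$, and let $z^{[k]}$ be the constant map with value $z$. We write
$\mathbf z=(\mathbf z(\vec0),\mathbf z_*)$. Thus $(x,y_*^{[k]})$ has the value $x$
at $\vec0$ and $y$ elsewhere.

A \emph{face of codimension $j$} is obtained by fixing $j$ coordinates, and a
\emph{hyperface} is a face of codimension $1$. The \emph{upper faces} are the sets
$F_\omega=\{\epsilon:\epsilon\supset\omega\}$. We abbreviate $F_{\{i\}}$ to $F_i$.

A map $\phi:\{0,1\}^k\to\{0,1\}^l$ is a \emph{morphism} if each of its coordinates
has the form $0$, $1$, $\epsilon(i)$ or $1-\epsilon(i)$. It is \emph{positive} if
only the forms $0$ and $\epsilon(i)$ occur. We call $\mathbf z\circ\phi$ the
\emph{pullback} of $\mathbf z\in Z^{[l]}$.

\subsection{Dynamical cubespaces}
For $p\in\beta S$ and $F\subset\{0,1\}^k$, let $p^{(F)}\in(\beta S^1)^{[k]}$ be
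equal to $p$ on $F$ and to $1$ elsewhere. Let $\mathcal{HK}^{[k]}$ be the monoid
generated by the elements $s^{(F)}$ with $s\in S$ and $F$ a hyperface. Let
$\mathcal F^{[k]}$ be the monoid generated by the elements $s^{(F_i)}$. Denote
their closures in $(\beta S^1)^{[k]}$ by $\E^{[k]}$ and $\F^{[k]}$. For an
$S$-system $X$ put
\[
\Q^{[k]}(X)=\overline{\{\mathbf s\,x^{[k]}:\mathbf s\in\mathcal{HK}^{[k]},\ x\in X\}}.
\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\E^{[k]}$ and $\F^{[k]}$ are compact right topological monoids. For
$p\in\beta S$ we have $p^{(F_i)}\in\F^{[k]}$, $p^{[k]}\in\E^{[k]}$, and
$p^{(F)}\in\E^{[k]}$ for every hyperface $F$.
\item Pullback by a morphism maps $\E^{[l]}$ into $\E^{[k]}$. Pullback by a
positive morphism maps $\F^{[l]}$ into $\F^{[k]}$.
\item If $X$ is minimal, then $\Q^{[k]}(X)=\E^{[k]}x^{[k]}$ for every $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
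Part (1) follows from (A1), continuity, and the identity
$p^{[k]}=p^{(F)}p^{(F^c)}$.

Pullback is a continuous homomorphism. The preimage of a hyperface under a morphism
is empty, a hyperface or the whole cube. The preimage of an upper hyperface under a
positive morphism is empty or an upper hyperface. This gives (2).

The set $\E^{[k]}x^{[k]}$ is closed, $\mathcal{HK}^{[k]}$-invariant and contained
in $\Q^{[k]}(X)$. It contains $(px)^{[k]}$ for all $p\in\beta S$, hence all
constant points. This gives (3).
\end{proof}

\subsection{Regional proximality of higher order}

\begin{definition}
For a minimal $S$-system $X$, let
\[
\NRP^{[d]}(X)=\{(x,y):(x,y_*^{[d+1]})\in\Q^{[d+1]}(X)\}.
\]
A \emph{system of order $d$} is a minimal system on which this relation is the
diagonal.
\end{definition}

The relation is closed and $S$-invariant. When $S$ is a group it is the relation of
\cite{GGY}.

Now let $S$ be commutative. For $s_1,\ldots,s_d\in S$ put
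$s_\epsilon=\prod_{i\in\epsilon}s_i$, with $s_{\vec0}=1$. Fix $\omega\in\{0,1\}^d$.
We write $(x,y)\in\RP^{[d]}_\omega(X)$ if, for all neighborhoods $U$ of $x$, $V$ of
$y$ and $W$ of the diagonal of $X^2$, there are $x',y'\in X$ and
$s_1,\ldots,s_d\in S$ with
\[
(s_\omega x',s_\omega y')\in U\times V,\qquad
(s_\epsilon x',s_\epsilon y')\in W\quad\text{for }\epsilon\neq\omega .
\]
The choice $\omega=\vec0$ is the usual, or forward, relation $\RP^{[d]}(X)$. The
choice $\omega=\vec1$ is its backward version.

\subsection{Products with gaps and nil-Bohr sets}
A \emph{labelled word} is a finite or infinite sequence $w=(a_m,\ell_m)_m$ of
letters $a_m\in S$ with integer labels $\ell_m$. An infinite word is required to
have its labels in $\N$, each element of $\N$ occurring at least once and only
finitely often. For a finite set $\alpha$ of integers, let $w_\alpha\in S^1$ be the
product of the letters whose label is in $\alpha$, taken in the order in which they
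occur. The elements of $\mathcal F^{[k]}$ are precisely the maps
$\epsilon\mapsto w_\epsilon$, where $w$ is a finite word with labels in
$\{1,\ldots,k\}$.

Let $\mathcal S_d$ be the family of nonempty finite subsets of $\N$ in which
successive elements differ by at most $d$.

\begin{definition}
A set $A\subset S$ is an \emph{$\SG_d$-set} if it contains
$\{w_\alpha:\alpha\in\mathcal S_d\}$ for some infinite labelled word $w$. It is an
\emph{$\SG_d^*$-set} if it meets every $\SG_d$-set.
\end{definition}

If $S$ is commutative, then $w_\alpha=\prod_{i\in\alpha}s_i$ with $s_i=w_{\{i\}}$.
So in that case this is the definition of Host and Kra \cite{HK11}.

\begin{definition}
A set $B\subset S$ is a \emph{$\NB$-set} if it contains $R(x,U)$ for some system of
order $d$, some point $x$ in it and some neighborhood $U$ of $x$. A set $A$ is
\emph{strongly piecewise $\NB$} if every thick set $H$ has a thick subset $H'$ such
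that $B\cap H'\subset A$ for some $\NB$-set $B$.
\end{definition}

\section{Faces and the Ellis group}

Here we determine the part of $\E^{[k]}$ which lies over a maximal subgroup of a
minimal left ideal.

Fix a minimal left ideal $L\subset\beta S$ and an idempotent $u\in L$. Let
$G=u\,\beta S\,u$, a group with identity $u$. Everything below holds for each
choice of $L$ and $u$. For $g\in G$, let $g^{[F]}\in G^{[k]}$ be equal to $g$ on
$F$ and to $u$ elsewhere. Put
\[
\G^{[k]}=u^{[k]}\,\E^{[k]}\,u^{[k]},\qquad \K^{[k]}=u^{[k]}\,\F^{[k]}\,u^{[k]}.
\]
Then $\K^{[k]}\subset\G^{[k]}\subset\E^{[k]}$, and $\mathbf g(\vec0)=u$ for every
$\mathbf g\in\K^{[k]}$. By Lemma \ref{basic}, the sets $\G^{[k]}$ are stable under
pullback by morphisms, and the sets $\K^{[k]}$ under pullback by positive
morphisms.

\begin{lemma}\label{groups}
$\G^{[k]}$ and $\K^{[k]}$ are subgroups of $G^{[k]}$. If $\mathbf g\in\K^{[k]}$,
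then $(1,\mathbf g_*)\in\F^{[k]}$.
\end{lemma}

\begin{proof}
Let $I$ be a finite set and $\mathbf A$ a closed subsemigroup of $(\beta S^1)^I$
containing $\mathbf u=(u)_{i\in I}$. Then
$\mathbf{uAu}=\mathbf A\cap G^I$ is a submonoid of $G^I$. Let $\mathbf g$ belong to
it. The compact semigroup $\mathbf{Ag}$ contains an idempotent
$\mathbf v=\mathbf{pg}$ with $\mathbf p\in\mathbf A$. The coordinates of
$\mathbf v$ are idempotents of $L$, so $\mathbf{uv}=\mathbf u$ by (A2). Hence
$(\mathbf{upu})\mathbf g=\mathbf u$, and $\mathbf{uAu}$ is a group.

Apply this to $\mathbf A=\E^{[k]}$ and to
$\mathbf A=\{\mathbf p_*:\mathbf p\in\F^{[k]}\}$. The second choice is allowed
because $u^{(F_1)}\cdots u^{(F_k)}=(1,u_*^{[k]})$. It also gives the last
assertion.
\end{proof}

Define $G_0=G$ and
\[
G_j=\{g\in G:g^{[\{\vec1\}]}\in\K^{[j]}\},\qquad j\geq1 .
\]
These are subgroups, and $G_1=G$. Pulling back by the projection onto the
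coordinates in $\omega$ gives
\begin{equation}\label{upper}
g^{[F_\omega]}\in\K^{[k]}\qquad\text{for }\omega\neq\vec0\text{ and }g\in G_{|\omega|}.
\end{equation}

\begin{lemma}\label{filtration}
For $i,j\geq1$ we have $G_{j+1}\subset G_j$ and $[G_i,G_j]\subset G_{i+j}$. In
particular, every $G_j$ is normal in $G$.
\end{lemma}

\begin{proof}
For the first inclusion, pull back by $\epsilon\mapsto(\epsilon,\epsilon(j))$. For
the second, split $\{1,\ldots,i+j\}$ into sets $\omega,\omega'$ of sizes $i,j$. If
$g\in G_i$ and $h\in G_j$, then by \eqref{upper}
\[
[g,h]^{[\{\vec1\}]}=\big[g^{[F_\omega]},h^{[F_{\omega'}]}\big]\in\K^{[i+j]} .
\]
Normality follows from $[G,G_j]\subset G_{j+1}\subset G_j$.
\end{proof}

List the nonzero vertices of $\{0,1\}^k$ as $\omega_1,\ldots,\omega_m$ in order of
nondecreasing size. Thus $m=2^k-1$ and $\omega_m=\vec1$.

\begin{lemma}\label{factorization}
Every $\mathbf g\in\K^{[k]}$ can be written as
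$h_1^{[F_{\omega_1}]}\cdots h_m^{[F_{\omega_m}]}$, where $h_i\in G_{|\omega_i|}$
and $h_i$ lies in the group generated by
$\mathbf g(\omega_1),\ldots,\mathbf g(\omega_i)$.
\end{lemma}

\begin{proof}
Suppose that $h_1,\ldots,h_{i-1}$ have been found and that
\[
\mathbf g_i=\big(h_1^{[F_{\omega_1}]}\cdots h_{i-1}^{[F_{\omega_{i-1}}]}\big)^{-1}\mathbf g\in\K^{[k]}
\]
equals $u$ at $\vec0,\omega_1,\ldots,\omega_{i-1}$. Put $h_i=\mathbf g_i(\omega_i)$.
It lies in the stated group.

The inclusion of the face $\{\epsilon:\epsilon\subset\omega_i\}$ is a positive
morphism, and on this face $\mathbf g_i$ equals $u$ except at $\omega_i$. Hence
$h_i\in G_{|\omega_i|}$. No earlier vertex belongs to $F_{\omega_i}$. So, by
\eqref{upper}, $\mathbf g_{i+1}$ lies in $\K^{[k]}$ and equals $u$ at
$\vec0,\omega_1,\ldots,\omega_i$.
\end{proof}

We come to the main result of this section.

\begin{theorem}\label{faces}
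\begin{enumerate}
\item If $F$ is a face of codimension $j$ and $g\in G_j$, then
$g^{[F]}\in\G^{[k]}$. These elements generate $\G^{[k]}$.
\item $\K^{[k]}=\{\mathbf g\in\G^{[k]}:\mathbf g(\vec0)=u\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{upper} and Lemmas \ref{filtration} and \ref{factorization}, the constant
elements $h^{[k]}$, $h\in G$, normalize $\K^{[k]}$. Hence
\[
\mathbf P=\{\mathbf f\,h^{[k]}:\mathbf f\in\K^{[k]},\ h\in G\}
\]
is a subgroup of $\G^{[k]}$.

Let $F$ have codimension $j$ and let $g\in G_j$. The indicator of $F$ is a product
of $j$ functions of the form $\epsilon(i)$ or $1-\epsilon(i)$. Expanding it gives a
signed sum of indicators of faces $F_\omega$ with $|\omega|\leq j$. So $g^{[F]}$ is
a product of elements $(g^{\pm1})^{[F_\omega]}$ with $|\omega|\le j$, and therefore
$g^{[F]}\in\mathbf P$.

Now consider the morphism
\[
\phi:\{0,1\}^k\to\{0,1\}^{2k},\qquad\phi(\epsilon)=(\epsilon,\vec1-\epsilon).
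\]
The preimages of the $2k$ upper hyperfaces are exactly the $2k$ hyperfaces of
$\{0,1\}^k$. So pullback by $\phi$ maps $\mathcal F^{[2k]}$ onto
$\mathcal{HK}^{[k]}$. By compactness it maps $\F^{[2k]}$ onto $\E^{[k]}$, and hence
$\K^{[2k]}$ onto $\G^{[k]}$.

For $\omega\in\{0,1\}^{2k}$, the set $\phi^{-1}(F_\omega)$ is empty or is a face of
codimension $|\omega|$. By Lemma \ref{factorization} in dimension $2k$, every
element of $\G^{[k]}$ is therefore a product of elements $g^{[F]}$ as in (1). This
proves (1) and shows that $\G^{[k]}=\mathbf P$. Since $\mathbf f\,h^{[k]}$ has the
value $h$ at $\vec0$, (2) follows.
\end{proof}

Two consequences will be used repeatedly. The first supplies the switches.

\begin{cor}\label{switch}
Let $g\in G_k$. Then $(1,g_*^{[k]})\in\F^{[k]}$. For each $\omega\neq\vec0$, the
element equal to $1$ at $\vec0$, to $g$ at $\omega$ and to $u$ elsewhere also
belongs to $\F^{[k]}$.
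\end{cor}

\begin{proof}
A vertex is a face of codimension $k$. So $g^{[k]}(g^{-1})^{[\{\vec0\}]}$ and
$g^{[\{\omega\}]}$ belong to $\G^{[k]}$, and both equal $u$ at $\vec0$. Apply
Theorem \ref{faces}(2) and Lemma \ref{groups}.
\end{proof}

\begin{cor}\label{last}
Let $A$ be a subgroup of $G$, and let $\mathbf g\in\G^{[k]}$ satisfy
$\mathbf g(\epsilon)\in A$ for all $\epsilon\neq\omega$. Then
$\mathbf g(\omega)\in G_kA$.
\end{cor}

\begin{proof}
After reflecting the cube we may assume that $\omega=\vec1$. Factor
$(\mathbf g(\vec0)^{-1})^{[k]}\mathbf g\in\K^{[k]}$ as in Lemma
\ref{factorization}. Then $h_i\in A$ for $i<m$ and $h_m\in G_k$. Hence
$\mathbf g(\vec1)=\mathbf g(\vec0)h_1\cdots h_m\in AG_k=G_kA$.
\end{proof}

\section{The regionally proximal relation of order $d$}

In this section we answer (Q2) and then (Q1).

\begin{theorem}\label{criterion}
Let $X$ be a minimal $S$-system and $x,y\in X$. The following are equivalent:
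\begin{enumerate}
\item $(x,y)\in\NRP^{[d]}(X)$;
\item there are $\mathbf c,\mathbf c'\in\Q^{[d+1]}(X)$ and a vertex $\omega$ such
that $\mathbf c(\omega)=x$, $\mathbf c'(\omega)=y$, and
$\mathbf c(\epsilon)=\mathbf c'(\epsilon)$ for $\epsilon\neq\omega$;
\item $uy\in G_{d+1}\,ux$;
\item $(x,y_*^{[d+1]})\in\F^{[d+1]}x^{[d+1]}$.
\end{enumerate}
In particular, $\NRP^{[d]}(X)$ is a closed invariant equivalence relation.
\end{theorem}

\begin{proof}
Put $k=d+1$. For (1)$\Rightarrow$(2), take $\mathbf c=(x,y_*^{[k]})$ and
$\mathbf c'=y^{[k]}$.

Assume (2). Fix $z\in uX$ and let $A=\{g\in G:gz=z\}$. By Lemma \ref{basic}(3)
there are $\mathbf g,\mathbf g'\in\G^{[k]}$ with
$u^{[k]}\mathbf c=\mathbf g z^{[k]}$ and $u^{[k]}\mathbf c'=\mathbf g'z^{[k]}$. The
coordinates of $\mathbf g^{-1}\mathbf g'$ away from $\omega$ lie in $A$. By
Corollary \ref{last} and the normality of $G_k$,
\[
\mathbf g'(\omega)\in G_k\,\mathbf g(\omega)A .
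\]
Applying this to $z$ gives (3).

Assume (3), say $uy=gux=gx$ with $g\in G_k$. By (A3) there is an idempotent
$v\in L$ with $vy=y$. Then $vgx=vuy=vy=y$. By Corollary \ref{switch}, the element
$v^{(F_1)}\cdots v^{(F_k)}(1,g_*^{[k]})$ belongs to $\F^{[k]}$. It sends $x^{[k]}$
to $(x,y_*^{[k]})$, which gives (4). Finally, (4) implies (1).

Condition (3) defines an equivalence relation, because $G_{d+1}$ is a group acting
on $uX$.
\end{proof}

\begin{theorem}\label{factor}
Let $X$ be a minimal $S$-system.
\begin{enumerate}
\item $X$ has order $d$ if and only if every element of $G_{d+1}$ acts on $X$ as
the identity. In that case $S$ acts by homeomorphisms, and they generate a group
which is nilpotent of step at most $d$.
\item A factor map $\pi:X\to Y$ maps $\NRP^{[d]}(X)$ onto $\NRP^{[d]}(Y)$.
\item $X/\NRP^{[d]}(X)$ is the maximal factor of order $d$ of $X$.
\end{enumerate}
\end{theorem}

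\begin{proof}
By Theorem \ref{criterion}(3), $(x,gx)\in\NRP^{[d]}(X)$ for all $x\in X$ and
$g\in G_{d+1}$. So $G_{d+1}$, including $u$, acts as the identity when $X$ has
order $d$. The converse is immediate from the same criterion. In that case each
$s\in S$ acts as $usu\in G$ does. So it is a continuous bijection, and hence a
homeomorphism. The group $G/G_{d+1}$ is nilpotent of step at most $d$ by Lemma
\ref{filtration}. This proves (1).

The criterion shows that $\pi$ maps related pairs to related pairs. Conversely, let
$uy'=gux'$ in $Y$ with $g\in G_{d+1}$. Choose $x\in\pi^{-1}(x')$ and an idempotent
$v\in L$ with $vy'=y'$, and put $y=vgx$. Then $\pi(y)=y'$ and $uy=gux$. This proves
(2).

The group $G_{d+1}$ acts as the identity on $X/\NRP^{[d]}(X)$, so this factor has
order $d$. By (2), every factor map onto a system of order $d$ is constant on the
classes of $\NRP^{[d]}(X)$. This proves (3).
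\end{proof}

\begin{remark}\label{nil}
Let $X$ have order $d$, and let $\Gamma$ be the group of homeomorphisms generated
by $S$. Every element of $\Gamma$ acts as an element of $G$, so $S$ and $\Gamma$
have the same cubespaces on $X$.

Suppose that $S$ is finitely generated. Then $X$ is an inverse limit of metrizable
systems of order $d$. By the structure theorem of Gutman, Manners and Varj\'u
\cite{GMV} (see \cite{HKM} for $\Z$), these are inverse limits of $d$-step
nilsystems. So $\NB$-sets then come from nilsystems, and for $S=\N$ they are the
sets of \cite{HK11}. This remark is not used in any proof.
\end{remark}

\begin{theorem}\label{commutative}
Let $S$ be commutative and let $X$ be a minimal $S$-system. Then
$\RP^{[d]}_\omega(X)=\NRP^{[d]}(X)$ for every $\omega\in\{0,1\}^d$. In particular,
$\RP^{[d]}(X)$ is an equivalence relation and coincides with its backward version.
\end{theorem}

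\begin{proof}
Let $(x,y)\in\RP^{[d]}_\omega(X)$. For any $x',y'\in X$ we have
$(x'^{[d]},y'^{[d]})\in\Q^{[d+1]}(X)$, since $y'\in\beta S\,x'$. Hence, for all
$s_1,\ldots,s_d\in S$, the points
\[
\big((s_\epsilon x')_\epsilon,(s_\epsilon x')_\epsilon\big)\quad\text{and}\quad
\big((s_\epsilon x')_\epsilon,(s_\epsilon y')_\epsilon\big)
\]
belong to $\Q^{[d+1]}(X)$. Choose them as in the definition of $\RP^{[d]}_\omega$,
let $U,V,W$ shrink, and pass to a convergent subnet. The two limits agree except at
the vertex $(\omega,1)$, where their values are $x$ and $y$. By Theorem
\ref{criterion}, $(x,y)\in\NRP^{[d]}(X)$.

For the other inclusion we need a simpler description of the cubes.

\medskip
\noindent{\bf Claim:} $\Q^{[k]}(X)$ is the closure $C$ of the set of points
$(s_\epsilon z)_\epsilon$ with $z\in X$ and $s_1,\ldots,s_k\in S$.

\begin{proof}[Proof of Claim]
Clearly $C\subset\Q^{[k]}(X)$. Given $z$, choose $p\in\beta S$ with $pz=z$. Then
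$z^{[k]}=p^{(F_1)}\cdots p^{(F_k)}z^{[k]}$ is an iterated limit of points of $C$,
so it lies in $C$. By commutativity, $C$ is invariant under each $s^{(F_i)}$.

It remains to apply $s^{(F_i^c)}$ to a point $(s_\epsilon z)_\epsilon$. Choose a
net of elements $t\in S$ with $tsz\to z$. Replace $z$ by $sz$ and $s_i$ by $s_it$.
The resulting points of $C$ converge to $s^{(F_i^c)}(s_\epsilon z)_\epsilon$. Thus
$C$ is $\mathcal{HK}^{[k]}$-invariant, and the claim follows.
\end{proof}

Let $(x,y)\in\NRP^{[d]}(X)$. After a reflection, the point equal to $x$ at
$(\omega,0)$ and to $y$ elsewhere belongs to $\Q^{[d+1]}(X)$. Approximate it by
$(s_\epsilon z)_{\epsilon\in\{0,1\}^{d+1}}$, and put $x'=z$ and $y'=s_{d+1}z$. Then
$(s_\omega x',s_\omega y')$ is close to $(x,y)$. For the other
$\epsilon\in\{0,1\}^d$, the pair $(s_\epsilon x',s_\epsilon y')$ is close to
$(y,y)$. Hence $(x,y)\in\RP^{[d]}_\omega(X)$.
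\end{proof}

\section{Products with gaps and thick sets}

We now multiply infinitely many switches in order to build $\SG_d$-sets. An
ultrafilter is called \emph{minimal} if it belongs to a minimal left ideal.

\begin{theorem}\label{ultra}
Let $p$ be a minimal ultrafilter, and choose $L$ and $u$ so that $p\in G$. The
following are equivalent:
\begin{enumerate}
\item every member of $p$ is an $\SG_d$-set;
\item every member of $p$ contains
$\{w_\alpha:\emptyset\neq\alpha\subset\{1,\ldots,d+1\}\}$ for some labelled word
$w$;
\item every $\NB$-set is a member of $p$;
\item $p\in G_{d+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (3) says that $p$ acts as the identity on every system of order $d$. So
(4) implies (3) by Theorem \ref{factor}. Conversely, apply (3) to the maximal
factor of order $d$ of the minimal system $L$. This gives
$(u,p)=(u,pu)\in\NRP^{[d]}(L)$, and then $p\in G_{d+1}$ by Theorem \ref{criterion}.

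Every nonempty subset of $\{1,\ldots,d+1\}$ belongs to $\mathcal S_d$, so (1)
implies (2). If (2) holds, then $(1,p_*^{[d+1]})\in\F^{[d+1]}$, and hence
$(u,p_*^{[d+1]})\in\G^{[d+1]}$. Multiply by $(p^{-1})^{[d+1]}$ and apply Corollary
\ref{last} with $A=\{u\}$. This gives (4).

It remains to prove that (4) implies (1). Let $A\in p$.

\medskip
\noindent{\bf Step 1: A set which is stable under $u$.}

As in the Galvin--Glazer argument \cite{HS}, put
$A^\star=\{s\in A:s^{-1}A\in u\}$. Since $p=pu$, we have $A^\star\in p$. For
$s\in A^\star$,
\[
s^{-1}A^\star=s^{-1}A\cap\{t:t^{-1}(s^{-1}A)\in u\}.
\]
This set belongs to $u$, because $s^{-1}A\in u=uu$.

\medskip
\noindent{\bf Step 2: The switches.}

We construct finite labelled words $W^1,W^2,\ldots$, where $W^j$ has its labels in
$I_j=\{j-d,\ldots,j\}$. Suppose that $W^1,\ldots,W^{j-1}$ have been chosen. Let
$P_j$ be the finite set of those elements of $A^\star$ which are ordered products
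of some of the letters of $W^1\cdots W^{j-1}$. Put
\[
B_j=\bigcap_{s\in P_j}s^{-1}A^\star\in u ,
\]
with $B_j=S$ if $P_j$ is empty.

Index the coordinates of $\{0,1\}^{d+1}$ by $I_j$. By Corollary \ref{switch}, the
element equal to $1$ at $\emptyset$, to $p$ at $\{j\}$ and to $u$ elsewhere is in
the closure of $\mathcal F^{[d+1]}$. So there is a finite word $W^j$ with labels in
$I_j$ such that
\begin{equation}\label{block}
W^j_{\{j\}}\in A^\star,\qquad
W^j_\beta\in B_j\quad\text{for all nonempty }\beta\subset I_j\text{ with }\beta\neq\{j\}.
\end{equation}

\medskip
\noindent{\bf Step 3: Multiplying the switches.}

Let $w$ be the concatenation $W^1W^2\cdots$, with the letters of nonpositive label
deleted. A label $i\in\N$ occurs in $W^i$, since $W^i_{\{i\}}\in S$. It can occur
only in $W^i,\ldots,W^{i+d}$. So $w$ is an infinite labelled word.

Let $\alpha\in\mathcal S_d$ and $i=\min\alpha$. Then
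\[
w_\alpha=W^i_{\alpha\cap I_i}\,W^{i+1}_{\alpha\cap I_{i+1}}\cdots ,
\]
where all but finitely many factors equal $1$. The first factor is
$W^i_{\{i\}}\in A^\star$.

For $j>i$ we have $\alpha\cap I_j\neq\{j\}$. Indeed, if $j\in\alpha$, then its
predecessor in $\alpha$ lies in $I_j$. By \eqref{block}, the factor coming from
$W^j$ is therefore $1$ or an element of $B_j$. If the product of the earlier
factors is in $A^\star$, then it is in $P_j$, so it stays in $A^\star$ when this
factor is appended. By induction, $w_\alpha\in A^\star\subset A$.
\end{proof}

Together with Theorem \ref{commutative}, the next result answers (Q3).

\begin{theorem}\label{thick}
Let $X$ be a minimal $S$-system and $x,y\in X$. The following are equivalent:
\begin{enumerate}
\item $(x,y)\in\NRP^{[d]}(X)$;
\item $R(x,V)\cap H$ is an $\SG_d$-set for every neighborhood $V$ of $y$ and every
thick set $H$;
\item $R(x,V)$ is an $\SG_d$-set for every neighborhood $V$ of $y$.
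\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and let $H$ be thick. By (A4) and (A3), we may choose $L$ and $u$ so
that $L\subset\overline H$ and $uy=y$. Theorem \ref{criterion} gives
$g\in G_{d+1}$ with $y=gux=gx$. Then $R(x,V)\in g$, and $H\in g$ because $g\in L$.
So $R(x,V)\cap H$ is an $\SG_d$-set by Theorem \ref{ultra}.

Taking $H=S$ shows that (2) implies (3). If (3) holds, then using only the labels
$1,\ldots,d+1$ we get $(x,y_*^{[d+1]})\in\F^{[d+1]}x^{[d+1]}$. This gives (1).
\end{proof}

We deduce the theorem of Host and Kra for all semigroups.

\begin{theorem}\label{HK}
Let $A\subset S$ be an $\SG_d^*$-set. For every minimal left ideal $L$ there is a
$\NB$-set $B$ with $L\cap\overline B\subset\overline A$. In particular, $A$ is
strongly piecewise $\NB$.
\end{theorem}

\begin{proof}
First, $\NB$-sets are closed under finite intersections. Indeed, let $x,x'$ be
points in two systems of order $d$. Since $u$ fixes $(x,x')$, the set $L(x,x')$ is
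a minimal subsystem of the product and contains $(x,x')$. It has order $d$ by
Theorem \ref{factor}(1).

Suppose that no $B$ has the stated property. Then the closed sets
$L\cap\overline B\cap\overline{S\setminus A}$ have the finite intersection
property. So some $p\in L$ contains $S\setminus A$ and every $\NB$-set. By Theorem
\ref{ultra}, $S\setminus A$ is an $\SG_d$-set, which is a contradiction.

Given a thick set $H$, choose $L\subset\overline H$ and a corresponding $B$. Put
$H'=H\cap(A\cup(S\setminus B))$. Then $L\subset\overline{H'}$, so $H'$ is thick,
and $B\cap H'\subset A$.
\end{proof}

\begin{remark}
Theorem \ref{HK} would be false if only the ordered products
$s_{i_1}\cdots s_{i_r}$, $i_1<\cdots<i_r$, were used. Let $S$ be the alternating
group $A_5$. Every infinite sequence in $S$ has a block of consecutive terms whose
product is the identity $e$. But $S$ is perfect, so its systems of order $d$ are
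trivial by Theorem \ref{factor}. The only thick set is $S$ itself. Hence $\{e\}$ is
not strongly piecewise $\NB$.
\end{remark}

\section{Nil-Bohr sets are $\SG_d^*$-sets}

This section proves the remaining inclusion. For $S=\N$ it is the theorem of Cao
and Zhao \cite{CZ}.

\begin{theorem}\label{converse}
In every semigroup, each $\NB$-set is an $\SG_d^*$-set.
\end{theorem}

\begin{proof}
Let $X$ be a system of order $d$ and let $w=(a_m,\ell_m)_m$ be an infinite labelled
word. Let $Z$ be the closure of $\{w_\alpha:\alpha\in\mathcal S_d\}$ in $X^X$, with
the topology of pointwise convergence. It suffices to prove that
$\mathrm{id}\in Z$.

Let $E\subset X^X$ be the image of $\beta S$. Since $u$ acts as the identity, $E$
is also the image of $G$. So $E$ is a group, and it is compact. Let
$\Gamma\subset E$ be the group generated by $S$; it consists of homeomorphisms.
Right multiplication by any element of $E$ is continuous, and so is left
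multiplication by any element of $\Gamma$.

Let $\mathbf H^{[k]}\subset E^{[k]}$ be the image of $\E^{[k]}$, which is also the
image of $\G^{[k]}$. These are closed subgroups, and they are stable under pullback
by morphisms. As $G_{d+1}$ acts trivially, Corollary \ref{last} gives the following
property.
\begin{itemize}
\item[$(*)$] If all coordinates but one of an element of $\mathbf H^{[d+1]}$ lie in
a subgroup of $E$, then so does the remaining one.
\end{itemize}

\medskip
\noindent{\bf Step 1: Changing residue classes.}

For $\omega\subset\{1,\ldots,d\}$, say that a label has \emph{type $\omega$} if it
is congruent modulo $d$ to an element of $\omega$. For $t\in\N$, let $m(t)$ be the
last position in $w$ whose label is at most $t$. Let
$b_t(\omega,\omega')\in\Gamma$ be the ordered product of those $a_m$ with
$m\leq m(t)$ for which
\[
\ell_m\leq t\text{ and }\ell_m\text{ has type }\omega,\quad\text{or}\quad
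\ell_m>t\text{ and }\ell_m\text{ has type }\omega'.
\]
Put
\[
c_t(\omega,\omega')=b_t(\omega,\omega')\,b_t(\omega',\omega')^{-1}.
\]
Regard these as functions of $(\omega,\omega')\in\{0,1\}^{2d}$. Each letter enters
each of the two factors on a hyperface, so $c_t\in\mathbf H^{[2d]}$. Let
$c\in\mathbf H^{[2d]}$ be the limit of $c_t$ along a fixed nonprincipal ultrafilter
$\mathcal U$ on $\N$. Note that $c(\omega,\omega)=\mathrm{id}$.

Call $t_1<\cdots<t_r$ \emph{spaced} if, for each $i<r$, we have
$t_{i+1}\geq t_i+d$ and $t_{i+1}\geq\ell_m$ for all $m\leq m(t_i)$. A \emph{walk}
is a finite sequence of nonempty subsets of $\{1,\ldots,d\}$ in which any two
successive terms intersect.

\medskip
\noindent{\bf Claim:} Let $r\geq2$, let $t_1<\cdots<t_r$ be spaced, let
$\omega_1,\ldots,\omega_{r-1}$ be a walk, and put $\omega_0=\omega_r=\emptyset$.
Then $c_{t_1}(\omega_0,\omega_1)\cdots c_{t_r}(\omega_{r-1},\omega_r)=w_\alpha$ in
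$\Gamma$ for some $\alpha\in\mathcal S_d$.

\begin{proof}[Proof of Claim]
Put $t_{r+1}=\infty$. For $0\leq i\leq r$, let $\alpha_i$ consist of the labels at
most $t_{i+1}$ of type $\omega_i$, together with the labels in $(t_j,t_{j+1}]$ of
type $\omega_j$ for all $i<j\leq r$. These sets are finite, and
$\alpha_r=\emptyset$.

The sets $\alpha_{i-1}$ and $\alpha_i$ agree above $t_i$, so they select the same
letters after position $m(t_i)$. Up to that position all labels are at most
$t_{i+1}$. There the two sets give the products $b_{t_i}(\omega_{i-1},\omega_i)$
and $b_{t_i}(\omega_i,\omega_i)$. Hence
$w_{\alpha_{i-1}}=c_{t_i}(\omega_{i-1},\omega_i)\,w_{\alpha_i}$, and the product in
the claim equals $w_{\alpha_0}$.

We have $\alpha_0\subset(t_1,t_r]$. Any $d$ consecutive integers in this interval
lie in one of the intervals $(t_j,t_{j+1}]$, or in two adjacent ones. The
corresponding sets $\omega_j$ have a common element, so one of the $d$ integers is
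in $\alpha_0$. Thus $\alpha_0\in\mathcal S_d$.
\end{proof}

\noindent{\bf Step 2: The group of closed walks.}

Let $o=\{d\}$. For $N\in\N$, let $\Lambda_N\subset\Gamma$ be the set of products
\[
c_{t_1}(\omega_0,\omega_1)\cdots c_{t_r}(\omega_{r-1},\omega_r),
\]
where $r\geq1$, $\omega_0,\ldots,\omega_r$ is a walk with $\omega_0=\omega_r=o$,
and $t_1<\cdots<t_r$ is spaced with $t_1>N$. Put
$\Lambda=\bigcap_N\overline{\Lambda_N}$. Taking limits along $\mathcal U$ in the
order $t_r,\ldots,t_1$, we get
\begin{equation}\label{loop}
c(\omega_0,\omega_1)\cdots c(\omega_{r-1},\omega_r)\in\Lambda
\quad\text{for every walk from $o$ to $o$.}
\end{equation}

If $\gamma\in\Lambda_N$, then $\gamma\Lambda_{N'}\subset\Lambda_N$ for large $N'$,
and so $\gamma\Lambda\subset\overline{\Lambda_N}$. By continuity of right
multiplication, $\Lambda\Lambda\subset\overline{\Lambda_N}$ for every $N$. Thus
$\Lambda$ is a nonempty closed subsemigroup of $E$. For $\lambda\in\Lambda$, the
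compact semigroup $\Lambda\lambda$ contains an idempotent, which must be
$\mathrm{id}$. So $\Lambda$ is a subgroup.

Fix $t_0$. If $N$ is large, $\gamma\in\Lambda_N$, and $t$ is large in terms of
$\gamma$, then $c_{t_0}(\emptyset,o)\,\gamma\,c_t(o,\emptyset)\in Z$ by the Claim.
Let $t$ tend to infinity along $\mathcal U$. Then let $\gamma$ tend to a given
$\lambda\in\Lambda$, and finally let $t_0$ tend to infinity along $\mathcal U$. At
each stage the factors to the left of the varying one lie in $\Gamma$. Therefore
\begin{equation}\label{inZ}
c(\emptyset,o)\,\lambda\,c(o,\emptyset)\in Z\qquad\text{for all }\lambda\in\Lambda .
\end{equation}

\medskip
\noindent{\bf Step 3: Completing a cube.}

For $\omega\subset\{1,\ldots,d-1\}$, put $\omega^+=\omega\cup\{d\}$ and
\[
g(\omega)=c(o,\omega^+),\qquad
z(\omega)=g(\omega)\,c(\omega^+,\omega)\,c(\omega,\omega^+)\,g(\omega)^{-1}.
\]
If $\omega\neq\emptyset$, then $o,\omega^+,\omega,\omega^+,o$ and $o,\omega^+,o$
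are walks. By \eqref{loop}, both
\[
g(\omega)\,c(\omega^+,\omega)\,c(\omega,\omega^+)\,c(\omega^+,o)
\quad\text{and}\quad g(\omega)\,c(\omega^+,o)
\]
lie in $\Lambda$. Multiplying the first by the inverse of the second gives
$z(\omega)\in\Lambda$.

For $(\omega,\eta,\eta')\in\{0,1\}^{d-1}\times\{0,1\}^2$, put
$C(\omega,\eta,\eta')=c\big((\omega,\eta),(\omega,\eta')\big)$ and
\[
\mathbf h(\omega,\eta,\eta')=
g(\omega)\,C(\omega,\eta,\eta')^{-1}\,C(\omega,\eta,0)\,C(\omega,0,\eta')\,g(\omega)^{-1}.
\]
Each factor is a pullback of $c$ by a morphism, or the inverse of one. So
$\mathbf h\in\mathbf H^{[d+1]}$.

Since $C(\omega,0,0)=C(\omega,1,1)=\mathrm{id}$, we have
$\mathbf h(\omega,1,1)=z(\omega)$, and $\mathbf h=\mathrm{id}$ wherever
$(\eta,\eta')\neq(1,1)$. Thus every coordinate of $\mathbf h$ lies in $\Lambda$,
except possibly the one at $(\emptyset,1,1)$. By $(*)$,
\[
z(\emptyset)=c(o,\emptyset)\,c(\emptyset,o)\in\Lambda .
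\]
Taking $\lambda=z(\emptyset)^{-1}$ in \eqref{inZ} gives $\mathrm{id}\in Z$.
\end{proof}

The two directions together characterize almost automorphy of order $d$.

\begin{cor}
Let $x$ be a point of a minimal $S$-system $X$. Then the $\NRP^{[d]}$-class of $x$
is $\{x\}$ if and only if $R(x,U)$ is an $\SG_d^*$-set for every neighborhood $U$
of $x$.
\end{cor}

\begin{proof}
Let $\pi:X\to X/\NRP^{[d]}(X)$ be the quotient map. If the class of $x$ is $\{x\}$,
then $U$ contains the preimage of a neighborhood of $\pi(x)$. So $R(x,U)$ is a
$\NB$-set, and Theorem \ref{converse} applies.

If $y\neq x$ is related to $x$, choose disjoint neighborhoods $U$ of $x$ and $V$ of
$y$. By Theorem \ref{thick}, $R(x,V)$ is an $\SG_d$-set, and it is disjoint from
$R(x,U)$.
\end{proof}

Remark \ref{nil} leaves the following problem, which we do not address.

\begin{ques}
Let $S$ be an abelian group which is not finitely generated. Does every $\NB$-set
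contain a set $\{s:\varphi(s)\in U\}$, where $\varphi$ is a polynomial map from $S$
to a filtered nilmanifold of degree $d$ and $U$ is a neighborhood of $\varphi(0)$?
\end{ques}

\appendix
\section{Basic facts about ultrafilters}\label{app}

The following facts are standard; see \cite[Chapters 1, 2, 4 and 19]{HS}.

\subsection{The semigroup $\beta S$}
The space $\beta S$ of ultrafilters on $S$ is compact Hausdorff. The sets
$\overline A=\{p:A\in p\}$, $A\subset S$, form a basis of clopen sets. Put
$s^{-1}A=\{t:st\in A\}$. The product is defined by
\[
A\in pq\iff\{s:s^{-1}A\in q\}\in p .
\]
It is associative. It is also \emph{right topological}, meaning that $p\mapsto pq$
is continuous for each $q$. Moreover, $q\mapsto sq$ is continuous for $s\in S$.

On an $S$-system $X$, let $px$ be the limit of $sx$ along $p$. Then
$(pq)x=p(qx)$, the map $p\mapsto px$ is continuous, and factor maps commute with
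this action.

\begin{itemize}
\item[(A1)] Every nonempty compact Hausdorff right topological semigroup contains
an idempotent. For a finite set $I$, the closure in $(\beta S^1)^I$ of a submonoid
of $(S^1)^I$ is a submonoid.
\end{itemize}

\subsection{Minimal left ideals}
\begin{itemize}
\item[(A2)] Minimal left ideals of $\beta S$ exist and are closed. Let $L$ be one,
and let $v\in L$ be an idempotent. Then $pv=p$ for all $p\in L$, and
$vL=v\,\beta S\,v$ is a group with identity $v$. Every element of $L$ lies in one
of these groups.
\item[(A3)] $L$ is a minimal $S$-system, and $Lx$ is a minimal subsystem for every
point $x$ of every $S$-system. If $X$ is minimal and $x\in X$, then $vx=x$ for some
idempotent $v\in L$.
\item[(A4)] A set $H\subset S$ is thick if and only if $\overline H$ contains a
minimal left ideal.
\end{itemize}

\end{document}
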